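\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{\mathrm{HS}}

\title[Square-integrable rational functions are bounded]
{A short proof that square-integrable rational functions
of free semicircular operators are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyagawa proved that a square-integrable rational function of free semicircular
operators is bounded. We give a proof of about one page that starts from the
definitions. It uses no rationality criterion, no theory of rational series and no
Haagerup inequality. Instead, the function is shown to solve a linear system whose
matrix is a product of two factors, each invertible by a Neumann series. As a separate
complement, we show that $L^2$ can be replaced by $L^{3/2}$ and that this exponent is sharp.
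\end{abstract}
\maketitle

\section{Introduction}

Let $s=(s_1,\dots,s_d)$ be a standard free semicircular system. Let $C^*(s)\subset M$ be
the unital $C^*$-algebra and the von Neumann algebra it generates, with trace $\tau$.
Let $L^0$ be the $*$-algebra of closed densely defined operators affiliated with $M$, so
that $M\subset L^2\subset L^0$. The algebra $D(s)$ of \emph{rational functions} is the
smallest unital subalgebra of $L^0$ that contains $s_1,\dots,s_d$ and contains the inverse
of each of its elements that is invertible in $L^0$.

\begin{theorem}[Miyagawa {\cite[Theorem 1.1]{M26}}]\label{main}
Every $f\in D(s)\cap L^2$ is bounded. In fact, $f\in C^*(s)$.
\end{theorem}

Applied to resolvents, this says that the spectrum and the $L^2$-spectrum of a rational
function coincide. The theorem is an input to the recent proof that the Brown measure of a
polynomial in $s$ has the whole spectrum as its support \cite{CKMYZ}.

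\subsection*{The known proof}
The only earlier proof I know is the one in \cite{M26}, which builds on
\cite{DR,Lin,MSY,M22}. It has five stages.
\begin{enumerate}
\item The rationality theorems \cite[Theorems 3.1 and 4.5]{M22} show that the commutators
of $f$ with the right annihilation operators have finite rank.
\item A formula for these commutators on products of Chebyshev polynomials
\cite[Lemma 3.3]{M22} shows that the backward shifts of $f$ span a finite-dimensional space.
\item This property is transferred to the squared moduli of the coefficients of $f$, and
then to a series in one variable.
\item A Kronecker-type lemma, proved with a minimal realization and the Jordan form, gives
exponential decay of the coefficients.
\item Bo\.zejko's Haagerup inequality \cite{Boz} converts the decay into boundedness.
\end{enumerate}
Yin \cite{Yin} has since generalized the finite-rank criterion behind the first stage.

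\subsection*{What is new}
We keep the finite-dimensional shift-invariant space, but we obtain it and use it
differently. Stages 1 and 2 are replaced by writing such a space down: if $f=uA^{-1}v$ is a
linearization, take the square-integrable elements in the span of the entries of $uA^{-1}$
(Lemmas \ref{lin} and \ref{inv}). Stages 3, 4 and 5 are replaced by the single factorization
\eqref{factor}, which exhibits $f$ through the inverse of a matrix over $C^*(s)$
(Lemma \ref{bdd}). The results listed in the five stages are not invoked, and neither is
the fact that $D(s)$ is a skew field. The only background is the textbook material in
Section \ref{setting}.

The proof of Theorem \ref{main} ends with Section \ref{proof}. Section \ref{more} contains two
complements. The first is the sharp exponent $3/2$, which to my knowledge is new. The
second is the same short proof for free Haar unitaries.

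\subsection*{Sources of the ideas}
Lemma \ref{lin} is the classical linearization trick \cite{Cohn,HMS}. The relation
\eqref{comm} is Voiculescu's dual system \cite{Voi}. Placing a commutator between bounded
denominators is Linnell's idea \cite{Lin}; see also \cite{M22}, and \cite{Yin}, where the
rank of such a commutator is computed from a linearization. The invertibility of $1-T$ in
Lemma \ref{bdd} is a form of the theorem of Jury, Martin and Shamovich on rational power
series in Fock space \cite[Theorem A]{JMS}, and is proved directly here. The identity
\eqref{factor} is a matrix version of the generating function $(1-tx+t^2)^{-1}$ of the
Chebyshev polynomials, in the spirit of the Fock space computations of Haagerup \cite{Haa}
and Lehner \cite{Leh}.

\section{Setting}\label{setting}

We use the standard Fock model \cite[Section 2.6]{VDN} and the basic properties of affiliated
operators \cite[Chapter 7]{AP}. The full Fock space has an orthonormal basis $(e_w)$ indexed by
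the words in the letters $1,\dots,d$. Put
\[
l_ie_w=e_{iw},\qquad r_ie_w=e_{wi},\qquad s_i=l_i+l_i^*.
\]
We identify $L^2$ with the Fock space through $x\mapsto xe_\emptyset$. Then $1=e_\emptyset$,
$\tau(\eta)=\langle\eta,1\rangle$, and $M$ acts by left multiplication. For $\eta\in L^2$,
\begin{gather}
r_i^*(1)=0,\qquad r_i^*r_j=\delta_{ij},\qquad
\textstyle\sum_i r_ir_i^*(\eta)=\eta-\tau(\eta)1,\label{cuntz}\\
r_i^*(s_j\eta)-s_j\,r_i^*(\eta)=\delta_{ij}\tau(\eta)1,\label{comm}\\
(r_i+r_i^*)(\eta)=\eta s_i.\label{right}
\end{gather}
One checks \eqref{cuntz} and \eqref{comm} on the basis. By \eqref{comm} and its adjoint,
$r_i+r_i^*$ commutes with every $s_j$. It also sends $1$ to $s_i$, which gives \eqref{right}.
We apply $r_i$, $r_i^*$ and $\tau$ to columns entrywise.

We shall clear denominators in the usual way. Given $x_1,\dots,x_k\in L^0$, put
$h=\sum_jx_j^*x_j$ and $b_n=(1+h/n)^{-1}\in M$. Then
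\begin{equation}\label{denom}
b_n\text{ is invertible in }L^0,\qquad x_jb_n\in M,\qquad
\|\eta b_n-\eta\|_2\to0\quad(\eta\in L^2).
\end{equation}
Indeed, $(x_jb_n)^*(x_jb_n)\le b_nhb_n\le n$, and $b_n=b_n^*\to1$ strongly. Applying this to the
$x_j^*$ gives an $a\in M$, invertible in $L^0$, with $ax_j\in M$ for all $j$.

\section{Proof of Theorem \ref{main}}\label{proof}

A \emph{pencil} is a matrix $A=A_0+\sum_iA_is_i$ with $A_0,\dots,A_d\in M_k(\C)$.

\begin{lemma}\label{lin}
Every $f\in D(s)$ can be written as $uA^{-1}v$, where $u$ is a scalar row, $v$ is a scalar
column, and $A$ is a pencil invertible over $L^0$.
\end{lemma}

\begin{proof}
Scalars have this form. So does $s_i$, which is an entry of
$\left(\begin{smallmatrix}1&-s_i\\0&1\end{smallmatrix}\right)^{-1}$.
If $f=uA^{-1}v$ and $f'=u'A'^{-1}v'$, then
\[
f+f'=\begin{pmatrix}u&u'\end{pmatrix}
\begin{pmatrix}A&0\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},
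\qquad
ff'=\begin{pmatrix}u&0\end{pmatrix}
\begin{pmatrix}A&-vu'\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.
\]
Finally, the Schur complement of $A$ in
$\left(\begin{smallmatrix}A&v\\-u&0\end{smallmatrix}\right)$ is $f$. So if $f$ is invertible
in $L^0$, this pencil is invertible, and $f^{-1}$ is the lower right entry of its inverse.
\end{proof}

\begin{lemma}\label{inv}
Let $A$ be a $k\times k$ pencil invertible over $L^0$, let $u$ be a scalar row, and put
$W=\{uA^{-1}v:v\in\C^k\}$. Then $W\cap L^2$ is invariant under every $r_i^*$.
\end{lemma}

\begin{proof}
Let $g=uA^{-1}v\in W\cap L^2$. Choose $a\in M$, invertible in $L^0$, such that the row
$auA^{-1}$ is bounded. Then $aW\subset M$. Choose $b_n$ as in \eqref{denom} such that the
columns $y_n=A^{-1}vb_n$ are bounded. Since $Ay_n=vb_n$, relation \eqref{comm} gives
\begin{equation}\label{col}
v\,r_i^*(b_n)-A\,r_i^*(y_n)=A_i\tau(y_n)\in\C^k.
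\end{equation}
Multiply on the left by $auA^{-1}$ and use $uy_n=gb_n$ to get
\[
(ag)\,r_i^*(b_n)-a\,r_i^*(gb_n)\in aW.
\]
Now $b_n\to1$ and $gb_n\to g$ in $L^2$, the operators $ag$ and $a$ are bounded, and $r_i^*(1)=0$.
So the left side tends to $-a\,r_i^*(g)$ in $L^2$. The subspace $aW$ of $L^2$ is
finite-dimensional, hence closed, so $a\,r_i^*(g)\in aW$. Cancelling $a$ gives
$r_i^*(g)\in W$.
\end{proof}

\begin{lemma}\label{bdd}
A finite-dimensional subspace $V\subset L^2$ that is invariant under every $r_i^*$ is
contained in $C^*(s)$.
\end{lemma}

\begin{proof}
Let $\xi\in\C^m\otimes L^2$ be a column whose entries form an orthonormal basis of $V$. By
invariance, $r_i^*\xi=B_i\xi$ for some $B_i\in M_m(\C)$. Put
\[
T=\sum_iB_i\otimes r_i,\qquad S=\sum_iB_i\otimes r_i^*.
\]
By \eqref{cuntz}, $(1-T)\xi$ is the scalar column $\tau(\xi)$, which $S$ annihilates. Hence
$L\xi=\tau(\xi)$, where
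\begin{equation}\label{factor}
L:=(1-S)(1-T)=\Bigl(1+\sum_iB_i^2\Bigr)\otimes1-\sum_iB_i\otimes(r_i+r_i^*).
\end{equation}

We claim that both factors are invertible. For a word $w=i_1\cdots i_n$ write
$B_w=B_{i_1}\cdots B_{i_n}$ and $r_w=r_{i_1}\cdots r_{i_n}$, and let $\bar w$ be the reversed
word. Then
\[
T^n=\sum_{|w|=n}B_w\otimes r_w,\qquad
(S^n)^*=\sum_{|w|=n}B_w^*\otimes r_{\bar w},\qquad r_w^*\xi=B_w\xi .
\]
The $r_w$ with $|w|=n$ are isometries with orthogonal ranges. Also
$\|B_w\|\le\|B_w\|_{\HS}=\|B_w\xi\|$, because the entries of $\xi$ are orthonormal. Therefore
\begin{equation}\label{tail}
\max\bigl(\|T^n\|^2,\|S^n\|^2\bigr)\le\sum_{|w|=n}\|B_w\|^2
\le\sum_{|w|=n}\|r_w^*\xi\|^2\longrightarrow0,
\end{equation}
since the last sum is the squared norm of the part of $\xi$ supported on words of length at
least $n$. So $S$ and $T$ have spectral radius less than $1$, which proves the claim.

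By \eqref{right} and \eqref{factor}, $L$ is a matrix over the $C^*$-algebra $\mathcal R$ of
right multiplications by elements of $C^*(s)$. A unital $C^*$-algebra of operators is closed
under bounded inverses, so $L^{-1}\in M_m(\mathcal R)$. Thus the entries of
$\xi=L^{-1}\tau(\xi)$ lie in $\mathcal R1=C^*(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f=uA^{-1}v$ by Lemma \ref{lin}. Then $f$ lies in the finite-dimensional space $W\cap L^2$.
This space is invariant under every $r_i^*$ by Lemma \ref{inv}, so it is contained in
$C^*(s)$ by Lemma \ref{bdd}.
\end{proof}

\section{Two complements}\label{more}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{The sharp exponent}
Miyagawa \cite[Section 3]{M26} considers whether the hypothesis $f\in L^2$ can be weakened,
and notes that $(2-s_1)^{-1}$ rules out $L^1$. He credits the question about $L^p$ to T.~Mei.
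His example turns out to be extremal.

\begin{theorem}\label{sharp}
We have $D(s)\cap L^{3/2}\subset C^*(s)$. For $p<3/2$, the set $D(s)\cap L^p$ contains an
unbounded operator.
\end{theorem}

Here, and only here, we use Bo\.zejko's inequality \cite{Boz} (see also
\cite[Lemma 3.5]{M22}). It states that $\|g\|\le(n+1)\|g\|_2$ for $g$ in the span of
$\{e_w:|w|=n\}$. Recall that the $e_w$ form a linear basis of the polynomials in $s$.

\begin{proof}
The unbounded operator $(2-s_1)^{-1}$ lies in $L^p$ exactly when
$\int_{-2}^2(2-t)^{-p}\sqrt{4-t^2}\,dt$ is finite, that is, when $p<3/2$.

Now let $f\in D(s)\cap L^{3/2}$, and put $\hat f(w)=\tau(e_w^*f)$. An element of $L^1$ is
determined by these coefficients, because the polynomials are weak-$*$ dense in $M$. By
Theorem \ref{main}, it therefore suffices to show that $\hat f$ is square-summable. For any
function $\eta$ on words, put
\[
(r_i^*\eta)(w)=\eta(wi),\qquad \|\eta\|_{(N)}^2=\sum_{|w|\le N}|\eta(w)|^2 .
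\]
Let $V$ be the span of all the $r_w^*\hat f$, including $\hat f$ itself. The operators
$f_n=f(1+f^*f/n)^{-1}$ are bounded, and they converge to $f$ in $L^{3/2}$ by dominated
convergence.

\emph{Step 1: $V$ is finite-dimensional.}
If $f=uA^{-1}v$, then $f^*=v^*(A^*)^{-1}u^*$. So the formulas in Lemma \ref{lin} represent
$f_n$ by a pencil whose size $k$ does not depend on $n$. By Lemma \ref{inv}, the matrix
$(\hat f_n(xy))_{x,y}$, indexed by pairs of words, has rank at most $k$. Its minors converge to
those of $(\hat f(xy))_{x,y}$, and the columns of the latter matrix span $V$. Hence $\dim V\le k$.

\emph{Step 2: $\|\eta\|_{(N)}^2=o(N)$ for every $\eta\in V$.}
Let $g$ be in the span of $\{e_w:|w|\le N\}$. Bo\.zejko's inequality and Cauchy--Schwarz give
$\|g\|\le(N+1)^{3/2}\|g\|_2$, so
\[
\|g\|_3\le\|g\|^{1/3}\|g\|_2^{2/3}\le(N+1)^{1/2}\|g\|_2 .
\]
By H\"older's inequality, $\|\hat h\|_{(N)}\le(N+1)^{1/2}\|h\|_{3/2}$ for every $h\in L^{3/2}$.
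Thus
\[
\|\hat f\|_{(N)}\le\|f_n\|_2+(N+1)^{1/2}\|f-f_n\|_{3/2}\qquad\text{for all }n,
\]
which proves the assertion for $\hat f$. It extends to $V$ because
$\|r_w^*\hat f\|_{(N)}\le\|\hat f\|_{(N+|w|)}$.

\emph{Step 3: $V\subset\ell^2$.}
By Step 1, $\|\cdot\|_{(q)}$ is a norm on $V$ for some $q$. Let $\xi=(\xi_j)$ be a column whose
entries form an orthonormal basis for this norm, and write $r_i^*\xi=B_i\xi$. As before
$r_w^*\xi=B_w\xi$, so
\[
\beta_n:=\sum_{|w|=n}\|B_w\|_{\HS}^2=\sum_j\sum_{|w|=n}\|r_w^*\xi_j\|_{(q)}^2
=\sum_j\ \sum_{n\le|x|\le n+q}|\xi_j(x)|^2 .
\]
By Step 2, $\sum_{n\le N}\beta_n\le(q+1)\sum_j\|\xi_j\|_{(N+q)}^2=o(N)$. So $\beta_n<1$ for some
$n\ge1$. Since $\beta_{n+n'}\le\beta_n\beta_{n'}$ for all $n,n'$, it follows that
$\sum_n\beta_n<\infty$. Hence every $\xi_j$ is square-summable, and so is $\hat f$.
\end{proof}

\subsection{Free Haar unitaries}
The analogue of Theorem \ref{main} for the generators of a free group is stated, with a sketch
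of proof, in \cite[Theorem 3.5]{M26}. Our proof gives it after the following changes.

Let $\Sigma$ consist of the generators and their inverses, and let $E$ be the span of
$\Sigma\cup\{1\}$. For $\gamma\in\Sigma$ and a reduced word $x$, put $r_\gamma x=x\gamma$ if no
cancellation occurs, and $r_\gamma x=0$ otherwise. Then
\[
r_\gamma^*(1)=0,\qquad r_\gamma^*r_\sigma=0\ \ (\gamma\ne\sigma),\qquad
r_\gamma r_{\gamma^{-1}}=0,\qquad
\textstyle\sum_\gamma r_\gamma r_\gamma^*(\eta)=\eta-\tau(\eta)1,
\]
and $r_\gamma+r_{\gamma^{-1}}^*$ is right multiplication by $\gamma$. The commutator of
$r_\gamma^*$ with left multiplication by $\sigma\in\Sigma$ kills every group element other than
$1$ and $\sigma^{-1}$, and it maps those two into $E$.

Lemma \ref{lin} holds with pencils replaced by matrices over $E$. In Lemma \ref{inv}, take
$W=\{uA^{-1}v:v\in E^k\}$. The left side of \eqref{col} becomes
$[r_\gamma^*,A]y_n-[r_\gamma^*,v]b_n$, which lies in $E^k$, and the rest of that proof is unchanged.

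In Lemma \ref{bdd}, take $T=\sum_\gamma B_\gamma\otimes r_\gamma$ and
$S=\sum_\gamma B_\gamma\otimes r_{\gamma^{-1}}^*$. Since
$B_\gamma B_{\gamma^{-1}}\xi=(r_\gamma r_{\gamma^{-1}})^*\xi=0$, we have
$B_\gamma B_{\gamma^{-1}}=0$ and hence $ST=0$. So $L=1-S-T$ is again a matrix of right
multiplications. The $r_w$ with $w\in\Sigma^n$ are partial isometries with orthogonal ranges,
and these ranges together are spanned by the reduced words of length at least $n$. Thus
\eqref{tail} holds, with $\bar w$ read as the formal inverse of $w$, and the proof ends as before.

\end{document}
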